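# Sampling of Arbitrary Signals for Remote Estimation over a Channel with Random Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study real-time estimation of $N$ signals whose updates share one queue with random service times. The signals are only assumed to be locally square integrable. Between deliveries, the estimator holds its last value or runs a given linear model with no exponentially growing mode. The benchmark is a clairvoyant sampler that knows all the signals in advance.

We construct one causal policy whose mean square error is at most $1+\varepsilon$ times that of the benchmark on *every* collection of signals, provided its server is faster by a factor $O(\log N)$. The logarithm is necessary: with speedup $s$, every causal policy loses a factor $\Omega(N^{1/\lceil 8s\rceil})$ on some signals. Schedules that ignore the signals, including age-based ones, need a speedup of order $N$.

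For a single signal, a threshold version of the policy comes within a factor $1+\varepsilon$ of any error attainable at sampling rate $f$. It uses a constant speedup and sampling rate $O(f\log(2+1/f))$, and this logarithm is also necessary. Under arbitrary constraints on which sources can be updated together, a speedup $O(\log^2N)$ suffices.

## I. Introduction

A monitor in a vehicular network, a power grid or a data center follows many signals through one link. Each update occupies the link for a random time, so the system must keep deciding which signal to report and when.

Sun, Polyanskiy and Uysal [1] solved this problem for a single Wiener process. Their optimal sampler applies a threshold to the current estimation error, and it can be considerably better than the sampler that minimizes the age of information. They named more general signal models as an important direction for further work. Later studies have treated other processes and several sources, mostly with a policy designed for each model.

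Real signals can drift, jump, stay idle for long periods and depend on one another, and their statistics are seldom known. This leads to the general form of the question: *can one sampling policy be nearly optimal for all signals, and what does it cost?*

We keep the channel of [1], a first-in, first-out (FIFO) queue with i.i.d. service times, and let $N$ arbitrary signals share it. We compare a causal policy with the best *clairvoyant* policy, which knows the entire future of every signal but not the future service times. The optimal policy for any particular statistical model can do no better than this benchmark with the same estimator. We measure the cost of universality by the extra service rate that the causal policy needs.

Our results are the following.

- **A universal policy (Theorem 1).** With a server that is $O(\log N)$ times faster, one causal policy is within a factor $1+\varepsilon$ of the clairvoyant optimum on every signal path. There is no additive error term. The constant does not depend on the signals or their dimensions. The policy is deterministic and uses no acknowledgements.

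- **A matching converse (Theorem 2).** For the estimator of [1], the best worst-case ratio tends to $1$ if the speedup grows faster than $\log N$. It tends to infinity if the speedup grows more slowly.

- **The value of observing the signals (Theorem 3).** A signal-ignorant schedule needs a speedup of order $N$ to keep the ratio bounded. Signal awareness therefore reduces the necessary speedup exponentially.

- **One signal with a sampling rate constraint (Theorem 4).** This is the problem of [1] for an arbitrary signal. A threshold on an accumulated least-squares residual is universal, at the price of a factor $\Theta(\log(1/f))$ in the sampling rate as $f\to0$.

- **General scheduling constraints (Theorem 5).** The factor $1+\varepsilon$ is attainable under arbitrary interference or packing constraints with speedup $O(\log^2N)$.

Section II reviews earlier work. Section III gives the model and defines the policy. Section IV states the results, and Section V proves Theorem 1. The remaining proofs are in the appendices.

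## II. Related Work

Event-triggered sampling was compared with periodic sampling by Åström and Bernhardsson [2]. Optimal samplers are known for the Wiener process [1] and the Ornstein–Uhlenbeck process [3] over a queue, and for a class of continuous Markov processes under a rate constraint [4]. For several sources, there are age-optimal policies [5], Whittle index policies for Gauss–Markov processes [6], and constant-factor guarantees within the class of signal-ignorant schedules for correlated Wiener processes [7]. These results rely on a specified signal model or age penalty.

Several studies dispense with the model. Olston and Widom [8] proposed priority rules for synchronizing many cached objects over a limited link. Delfani and Pappas [9] designed adaptive samplers based on polynomial prediction. Usami [10] bounded the tracking cost of one stream in terms of its total variation. Tripathi and Modiano [11] obtained regret bounds for bounded, adversarially varying functions of the age.

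The closest formulation is the online tracking problem of Yi and Zhang [12]. There, one arbitrary sequence must be kept within a fixed tolerance over an instantaneous link, and the number of messages is compared with the offline minimum. In our problem the loss is the integrated squared error, the updates are delayed, and many signals compete for one server.

Our problem is also related to prediction against a switching comparator [13], [14], including versions with switching costs [15]. Those guarantees are additive regret bounds. To our knowledge, neither a multiplicative guarantee of the kind in Theorem 1 nor the logarithmic threshold in the service rate was known.

We use several existing ideas. Comparison with a slower offline server is due to Kalyanasundaram and Pruhs [16]. Our restart rule, and the charging of one interval to restarts made near its end, are modeled on analyses of Longest Wait First in broadcast scheduling [17], [18]. Geometrically growing gaps between transmissions appear in the Trickle protocol [19]. Telescoping a quadratic potential is standard in adaptive filtering [20], and Lemma 1 is an inequality of Turán's type [21]. The main new step is to carry the potential across restarts at no cost. The loss in each epoch in which the benchmark updates is then paid for by a small fraction of the total residual.

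## III. System Model and Problem Formulation

Source $i\in\{1,\dots,N\}$ produces a locally square integrable signal $x_i:[0,\infty)\to\mathbb R^{d_i}$. We write $x=(x_1,\dots,x_N)$ and $\|g\|_{[a,b]}^2=\int_a^b|g(t)|^2dt$. Logarithms are to base $2$, and
$$L=1+\lfloor\log N\rfloor .$$

### A. Estimation Policy

Fix an integer $\nu\ge1$. For each source we are given a real polynomial $\chi_i$, of degree between $1$ and $\nu$, with no root of positive real part. Let $\mathcal P_i$ be the linear space of solutions $p:\mathbb R\to\mathbb R^{d_i}$ of
$$\chi_i(d/dt)\,p=0 .$$
We call its elements *trajectories*. A packet names a source $i$ and a trajectory $p\in\mathcal P_i$. From its delivery until the next delivery for that source, the estimate is $\hat x_i(t)=p(t)$. All estimates are initially zero.

The choice $\chi_i(z)=z$ gives the *hold estimator* of [1], and $\chi_i(z)=z^\nu$ gives polynomial extrapolation. The characteristic polynomial of a matrix $A$ covers all linear predictors $Ce^{At}z_0$, provided no eigenvalue of $A$ has positive real part. The space $\mathcal P_i$ only describes the estimator. The signal need not follow any model.

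A packet may contain a processed value, such as an average, instead of a raw sample. The benchmark has the same freedom.

### B. Sampling Policies

Packets pass through a FIFO single-server queue. At *speed* $s$, packet $k$ has service time $Y_k/s$. The $Y_k\ge0$ are i.i.d. copies of a variable $Y$ with a continuous distribution function $F$, and
$$\mathbb E[Y]=1,\qquad \mathbb E[Y^{2\nu+1}]<\infty. \tag{1}$$
Some randomness is essential. With constant service times, a clairvoyant sampler could follow a slowly switching step signal with zero error.

A *policy* chooses the submission time and content of packet $k$ as functions of $x$, of $Y_1,\dots,Y_{k-1}$, and of independent private randomness. Let $\Pi$ be the set of all policies. Members of $\Pi$ may use the future of $x$.

- A policy is *causal* if the packets submitted by time $t$ depend on $x$ only through its restriction to $[0,t]$.
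- A policy is *signal-ignorant* if its submission times and source indices do not depend on $x$.

We now define our policy $\pi^\star$, which we call *restarted least-squares sampling*. Its parameters are a frame length $h>0$ and an integer $m\ge1$. In its definition and analysis, **time is measured in frames**. This rescaling preserves the assumptions on $\chi_i$. Signals and estimates are set to zero at negative times.

The time axis of each source is cut at integer times into *epochs*. An epoch $[u,b]$ of source $i$ inherits a trajectory $g\in\mathcal P_i$. For $u\le t\le b$, define
$$\Phi_t(p)=\|g-p\|_{[u-1,u]}^2+\|x_i-p\|_{[u,t]}^2,\qquad q_t=\arg\min_{p\in\mathcal P_i}\Phi_t(p),\qquad R(t)=\Phi_t(q_t). \tag{2}$$
The minimizer exists and is unique because $\mathcal P_i$ is a finite-dimensional space of analytic functions. We call $q_t$ the *fit* and $R(t)$ the *residual*. The residual is nondecreasing and $R(u)=0$. The next epoch inherits $q_b$, so a restart shortens the memory of the fit without changing the fit itself. For the hold estimator,
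$$q_t=\frac{g+\int_u^tx_i(v)\,dv}{1+t-u}.$$

The policy consists of two rules.

1. *Restart rule.* The first epoch of source $i$ starts at time $i-N$ with $g=0$. At each integer $n\ge1$, restart a source with the largest residual. Also restart the source $i\equiv n\pmod N$.

2. *Transmission rule.* During the epoch $[u,b]$, submit $q_t$ at every positive time $t\in[u,b)$ of the form
$$t=u-1+2^j(1+l/m),\qquad j=0,1,\dots,\quad l=0,\dots,m-1. \tag{3}$$

At integer times, the restart rule is applied first. Each sensor can compute its own fit and residual, so the only coordination needed is to identify the largest residual once per frame.

### C. Universal Sampling Problem

The error of policy $\pi$ at speed $s$ is
$$J_T(\pi,x,s)=\mathbb E\Big[\sum_{i=1}^N\|x_i-\hat x_i\|_{[0,T]}^2\Big],\qquad \mathsf{mse}(\pi,x,s)=\limsup_{T\to\infty}\frac{J_T(\pi,x,s)}T .$$
The clairvoyant optimum at unit speed is
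$$\mathsf{mse}_{\rm opt}(x)=\inf_{\pi\in\Pi}\mathsf{mse}(\pi,x,1).$$
A policy $\pi$ has *ratio $\rho$ at speed $s$* if
$$\mathsf{mse}(\pi,x,s)\le\rho\cdot\mathsf{mse}_{\rm opt}(x)\quad\text{for all }x. \tag{4}$$
Let $\rho(N,s)$ be the infimum of the ratios of causal policies. We ask how large $s$ must be for $\rho(N,s)$ to be close to one.

Signals are deterministic unless stated otherwise. A random signal is taken to be independent of the service times, and expectations then include the signal.

## IV. Universal Sampling Policies

### A. Signal-aware Sampling

**Theorem 1.** *For every $\varepsilon\in(0,1]$ there are $h$, $m$ and $C$, depending only on $\varepsilon$, $\nu$ and $F$, with the following property. If $s\ge C(1+\log N)$, then for every $x$, every $\pi\in\Pi$, and every horizon $T$ consisting of a whole number of frames,*
$$J_T(\pi^\star,x,s)\le(1+\varepsilon)\,J_T(\pi,x,1). \tag{5}$$
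*In particular, $\rho(N,s)\le1+\varepsilon$.*

The proof is in Section V. For exponential service times and fixed $\nu$, it gives $C=O(\varepsilon^{-5})$. We have not optimized the constants.

Because (5) holds for each signal path, it can be averaged over any joint law of the signals. The law may be non-Gaussian, nonstationary and dependent across sources, and $\pi$ may be designed for that law.

The logarithm is necessary already in the simplest case.

**Theorem 2.** *For scalar signals and the hold estimator, and for all $N\ge1$ and $s\ge1$,*
$$\rho(N,s)\ge\max\Big\{1,\ \frac{N^{1/\lceil8s\rceil}}{48\,\mathbb E[Y^2]}\Big\}.$$

The proof is in Appendix D. The difficult signals settle slowly toward a limit. The clairvoyant sampler sends the limit once, whereas a causal sampler must correct its estimate at each of about $\log N$ time scales.

Together, the two theorems locate the threshold.

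**Corollary 1.** *In the setting of Theorem 2, for any speeds $s_N\ge1$,*
$$\lim_{N\to\infty}\rho(N,s_N)=\begin{cases}1,&\text{if }s_N/\log N\to\infty,\\ \infty,&\text{if }s_N/\log N\to0.\end{cases}$$

### B. Signal-ignorant Sampling and the Age of Information

Periodic sampling, round robin, and schedules that minimize a fixed function of the ages are all signal-ignorant.

**Theorem 3.** *For scalar signals and the hold estimator, a signal-ignorant policy with ratio $\rho$ at speed $s$ satisfies*
$$\rho\ge\frac{N^2}{36\,s^2\,\mathbb E[Y^3]}.$$

The proof is in Appendix E. A bounded ratio thus requires $s=\Omega(N)$ without signal awareness, against $s=\Theta(\log N)$ with it.

### C. One Signal at a Low Sampling Rate

Let $N=1$. The *sampling rate* of a policy is $\limsup_{T\to\infty}n_T/T$, where $n_T$ is the expected number of packets submitted by time $T$. Call $(D,f)$ *attainable* for $x$ if some $\pi\in\Pi$ at unit speed has $\mathsf{mse}\le D$ and sampling rate at most $f$. Here $x$ may be deterministic or random.

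The *threshold version* of $\pi^\star$ starts its first epoch at time $0$ and replaces the restart rule by
$$b=\min\{n\in\mathbb Z:\ n>u,\ R(n)\ge\beta\}. \tag{6}$$

**Theorem 4.**

*(a) For every $\varepsilon\in(0,1]$ there is $C'=C'(\varepsilon,\nu,F)$ with the following property. Given $D,f>0$, one can choose $\beta$, independently of $x$, so that whenever $(D,f)$ is attainable for $x$, the threshold version at any speed $s\ge C'$ has*
$$\mathsf{mse}\le(1+\varepsilon)D,\qquad\text{sampling rate}\le C'f\log(2+1/f).$$

*(b) Consider the hold estimator. Let $\sigma\ge1$ and suppose that $r=f^{-1/\lceil4\sigma\rceil}\ge4$. There are a random scalar signal and $D>0$ such that $(D,f)$ is attainable, while every causal policy with sampling rate at most $\sigma f$, at any speed, has*
$$\mathsf{mse}\ge\frac{r}{48\,\mathbb E[Y^2]}\,D .$$

The proof is in Appendix F. By part (b), any bounded loss in error requires $\sigma=\Omega(\log(1/f))$ as $f\to0$.

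### D. General Scheduling Constraints

Let $\mathcal S$ be a family of subsets of $\{1,\dots,N\}$ that contains the singletons and is closed under taking subsets. Suppose that, for all policies, one packet may carry a trajectory for each source in a set $S\in\mathcal S$. Examples are parallel channels, packets with a size limit, and independent sets of an interference graph.

Modify $\pi^\star$ as follows. At each integer time, perform $L$ rounds of selection. In each round, among the sources not yet selected, select a set in $\mathcal S$ with the largest total residual. Restart all selected sources and the round-robin source. Sources restarted in the same set share packets for as long as those epochs last.

**Theorem 5.** *With the constants of Theorem 1, the modified policy satisfies (5) for every $\mathcal S$ whenever $s\ge C(1+\log N)^2$.*

The proof is in Appendix G.

## V. Proof of Theorem 1

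The proof has four steps. We first record a least-squares identity and two auxiliary estimates. Second, we bound the error of $\pi^\star$ by the sum of its residuals. Third, we compare each residual with the error of the benchmark, up to a penalty. Last, we show that the penalties add up to a small fraction of the sum of the residuals.

Fix $x$ and an integer horizon $T\ge1$. Consider the epochs that start before $T$, and cut off the last epoch of each source at $T$. Let
$$\mathcal E=\sum_{\text{epochs }[u,b]}R(b),$$
where the sum runs over all sources. The epochs, fits and residuals depend only on $x$. In particular, $\mathcal E$ is finite and **deterministic**.

### A. Preliminary Estimates

By orthogonality, $\Phi_t(p)=R(t)+\|p-q_t\|_{[u-1,t]}^2$. Hence, for $u\le t\le t'\le b$ and $p\in\mathcal P_i$,
$$\|p-q_t\|_{[u-1,t]}^2+\|x_i-p\|_{[t,t']}^2=R(t')-R(t)+\|p-q_{t'}\|_{[u-1,t']}^2. \tag{7}$$

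The first lemma limits the growth of a trajectory.

**Lemma 1.** *There is $K=K(\nu)\ge1$ such that for all $p\in\mathcal P_i$, $t\in\mathbb R$ and $\ell>0$,*
$$|p(t+v)|^2\le\frac K\ell\Big(1+\frac v\ell\Big)^{2\nu-2}\|p\|_{[t-\ell,t]}^2\qquad(v\ge0), \tag{8}$$
$$\|p\|_{[t,t+w]}^2\le\frac{Kw}\ell\,\|p\|_{[t-\ell,t]}^2\qquad(0\le w\le\ell). \tag{9}$$

The second says that no policy can aim a delivery at a short interval.

**Lemma 2.** *For every $\gamma>0$ there is a frame length $h=h(\gamma,F)>0$ such that, under every $\pi\in\Pi$ at unit speed, the expected number of deliveries in each frame is at most $\gamma$.*

These lemmas are proved in Appendices A and B.

### B. From the Estimation Error to the Residuals

All submission times in (3) are multiples of $1/m$, which we call *ticks*. The next lemma holds for any restart rule determined by $x$.

**Lemma 3.** *There is $C_0=C_0(\nu,F)\ge1$ with the following property. Let $0<\alpha<1$ and $m\ge K\sqrt{C_0}/\alpha$. If at most $Q$ packets are submitted at each tick and $s\ge2Qm/h$, then*
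$$J_T(\pi^\star,x,s)\le\frac{(1+\alpha)^2}{1-\alpha}\,\mathcal E. \tag{10}$$

The proof is in Appendix C. We now choose
$$\alpha=\frac\varepsilon{12},\qquad m=\Big\lceil\frac{K\sqrt{C_0}}\alpha\Big\rceil,\qquad M=1+\big\lceil8K(1+1/\alpha)\big\rceil,$$
$$\gamma=\frac{\alpha}{(2+1/\alpha)(M+1)+8M}. \tag{11}$$
Take $h$ from Lemma 2, and put $C=4m^2/h$.

Every epoch has length at most $N$, so only the $mL$ pairs $(j,l)$ with $j<L$ occur in (3). At most two epochs start at any integer time. We may therefore take $Q=2mL$, and (10) holds whenever $s\ge CL$.

### C. Per-Epoch Comparison with the Benchmark

Fix $\pi\in\Pi$ and one realization of its run at unit speed. Consider one source $i$. Let $y$ be its estimate under $\pi$, and call a delivery by $\pi$ for this source an *update*.

For an epoch $[u,b]$ of $\pi^\star$ with inherited trajectory $g$, define
$$\Psi^-=\|y-g\|_{[u-1,u]}^2,\qquad\Psi^+=\|y-q_b\|_{[b-1,b]}^2 .$$
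The value $\Psi^+$ of one epoch equals the value $\Psi^-$ of the next. For the first epoch, $\Psi^-=0$.

Each epoch receives a type and a penalty $P$.

- *Type 1:* there is an update in $(u-1,u]\cup(b-M,b]$. Put $P=(2+1/\alpha)R(b)$.

- *Type 2:* the epoch is not of Type 1 and has no update in $(u,b]$. Put $P=0$.

- *Type 3:* all other epochs. Let $\tau$ be the time of the last update in $(u,b]$, rounded up to an integer. Then $u<\tau\le b-M$. Put
$$w=\Big\lfloor\frac{b-\tau}M\Big\rfloor\ge1,\qquad P=2R(b-w). \tag{12}$$

**Lemma 4.** *Every epoch satisfies*
$$R(b)+\Psi^+\le\Psi^-+(1+\alpha)\|x_i-y\|_{[u,b]}^2+P. \tag{13}$$

*Proof.* We repeatedly use $(a+c)^2\le(1+\alpha)a^2+(1+1/\alpha)c^2$.

*Type 1.* Since $b-1\ge u$, we have $\|x_i-q_b\|_{[b-1,b]}^2\le R(b)$. Therefore
$$\Psi^+\le(1+\alpha)\|x_i-y\|_{[b-1,b]}^2+(1+1/\alpha)R(b),$$
which gives (13).

*Type 2.* On $[u-1,b]$, the estimate $y$ is a single trajectory $p$. Apply (7) with $t=u$ and $t'=b$. Since $q_u=g$, this gives
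$$R(b)+\Psi^+\le\Psi^-+\|x_i-y\|_{[u,b]}^2 .$$

*Type 3.* On $[\tau,b]$, the estimate $y$ is a single trajectory $p$. Put $t=b-w$ and $\zeta=\|p-q_t\|_{[t,b]}$. Applying (7) on $[t,b]$ to the trajectory $q_t$ gives
$$R(b)-R(t)+\|q_t-q_b\|_{[u-1,b]}^2=\|x_i-q_t\|_{[t,b]}^2 .$$
Because $w\ge1$, we also have $\sqrt{\Psi^+}\le\|q_t-q_b\|_{[u-1,b]}+\zeta$. The triangle inequality now yields
$$\sqrt{R(b)-R(t)+\Psi^+}\le\|x_i-q_t\|_{[t,b]}+\zeta\le\|x_i-y\|_{[t,b]}+2\zeta. \tag{14}$$

Next, $t-\tau\ge(M-1)w$ and $\|x_i-q_t\|_{[\tau,t]}^2\le R(t)$. By (9),
$$\zeta^2\le\frac K{M-1}\|p-q_t\|_{[\tau,t]}^2\le\frac{2K}{M-1}\Big(\|x_i-y\|_{[\tau,t]}^2+R(t)\Big).$$
The choice of $M$ thus gives
$$4(1+1/\alpha)\zeta^2\le\|x_i-y\|_{[\tau,t]}^2+R(t).$$
Squaring (14) and inserting this bound, we obtain
$$R(b)+\Psi^+\le(1+\alpha)\|x_i-y\|_{[t,b]}^2+\|x_i-y\|_{[\tau,t]}^2+2R(t),$$
which implies (13). ∎

Sum (13) over all epochs and sources. The potentials telescope, and taking expectations gives
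$$\mathcal E\le(1+\alpha)J_T(\pi,x,1)+\mathbb E\Big[\sum P\Big]. \tag{15}$$
So far, the comparison has not used the restart rule.

### D. The Total Penalty

The endpoints of the epochs are deterministic. By Lemma 2, each epoch is of Type 1 with probability at most $(M+1)\gamma$. Hence, for any restart rule determined by $x$,
$$\mathbb E\Big[\sum_{\text{Type 1}}P\Big]\le(2+1/\alpha)(M+1)\gamma\,\mathcal E. \tag{16}$$

Restarting the source with the largest residual controls the remaining penalties.

**Lemma 5.** *Under the restart rule of $\pi^\star$,*
$$\mathbb E\Big[\sum_{\text{Type 3}}P\Big]\le4M\gamma\,\mathcal E .$$

*Proof.* For integers $1\le n<T$, let $\lambda(n)$ be the largest residual at time $n$, just before the restarts. An epoch with that residual ends at time $n$, so
$$\sum_n\lambda(n)\le\mathcal E. \tag{17}$$
For each integer $\tau\ge1$, define the deterministic quantity
$$\Lambda(\tau)=\max_{\tau+M\le b\le T}\ \min\Big\{\lambda(n):\ b-\Big\lfloor\frac{b-\tau}M\Big\rfloor\le n<b\Big\},$$
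where $b$ and $n$ are integers and an empty maximum is zero.

In an epoch of Type 3, we have $R(b-w)\le R(n)\le\lambda(n)$ for $b-w\le n<b$. Its penalty is therefore at most $2\Lambda(\tau)$. Assign the epoch to its last update, which lies in the frame $(\tau-1,\tau]$. Distinct epochs are assigned to distinct deliveries. By Lemma 2,
$$\mathbb E\Big[\sum_{\text{Type 3}}P\Big]\le2\gamma\sum_\tau\Lambda(\tau). \tag{18}$$

Fix a level $z>0$. If $\Lambda(\tau)>z$, then $\tau$ is the left endpoint of an interval $[\tau,b)$ in which at least
$$\Big\lfloor\frac{b-\tau}M\Big\rfloor\ge\frac{b-\tau}{2M}$$
integers $n$ satisfy $\lambda(n)>z$. Select the interval of the smallest such $\tau$. Then select that of the smallest such $\tau$ not yet covered, and continue. The selected intervals are disjoint and cover $\{\tau:\Lambda(\tau)>z\}$. Hence
$$\#\{\tau:\Lambda(\tau)>z\}\le2M\,\#\{n:\lambda(n)>z\}.$$
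Integrating over $z$ gives $\sum_\tau\Lambda(\tau)\le2M\sum_n\lambda(n)$. Combine this with (17) and (18). ∎

By (11), (16) and Lemma 5, the expected total penalty is at most $\alpha\mathcal E$. Thus (15) gives
$$\mathcal E\le\frac{1+\alpha}{1-\alpha}\,J_T(\pi,x,1). \tag{19}$$
For $0\le\alpha\le1/12$,
$$\frac{(1+\alpha)^2(1+3\alpha)}{(1-\alpha)^2}\le1+12\alpha, \tag{20}$$
because the left side is convex, equals $1$ at $\alpha=0$, and is less than $2$ at $\alpha=1/12$. Inequalities (10), (19) and (20) give (5). Since $J_T$ is nondecreasing in $T$, the bound on $\mathsf{mse}$ follows, and Theorem 1 is proved.

For exponential service times, deliveries have intensity at most one, so we may take $h=\gamma$. Then $m=O(\varepsilon^{-1})$ and $1/h=O(\varepsilon^{-3})$, which gives $C=O(\varepsilon^{-5})$.

## VI. Conclusion

A causal sampler with no statistical knowledge can match a clairvoyant sampler within a factor $1+\varepsilon$ on every signal. The price is a factor $\Theta(\log N)$ in service rate when $N$ sources share a queue. For a single source sampled at a low rate $f$, it is a factor $\Theta(\log(1/f))$ in sampling rate.

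These results determine the order of the price but not its best constant. They do not cover estimators with exponentially growing modes, or estimators that use a packet from one source to revise the estimate of another. For general scheduling constraints, the worst-case speedup lies between order $\log N$ and order $\log^2N$, and its exact order is left open.

## Appendix A: Proof of Lemma 1

Multiplying $\chi_i$ by a power of $z$, we may assume that it has degree $\nu$ and roots $\mu_1,\dots,\mu_\nu$. For $\delta>0$, let $E$ denote the forward shift by $\delta$, and put $z_l=e^{\mu_l\delta}$. Then $|z_l|\le1$ and
$$\prod_{l=1}^\nu(E-z_l)\,p=0 .$$

For an integer $J\ge\nu$, Newton's interpolation formula gives
$$z^J\equiv\sum_{k=0}^{\nu-1}H_{J-k}(z_1,\dots,z_{k+1})\prod_{l=1}^k(z-z_l)\qquad\Big(\text{mod }\prod_{l=1}^\nu(z-z_l)\Big).$$
Here $H_{J-k}$ is the sum of all $\binom Jk$ monomials of degree $J-k$ in its $k+1$ arguments. The right side has degree less than $\nu$. The absolute values of its coefficients sum to at most
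$$\sum_{k<\nu}\binom Jk2^k\le(1+2J)^{\nu-1}.$$
Substituting $E$ for $z$, we obtain
$$|p(t+v)|^2\le(1+2J)^{2\nu-2}\sum_{k=J-\nu+1}^J|p(t+v-k\delta)|^2. \tag{21}$$

Take $J=\lceil2\nu(1+v/\ell)\rceil$, and let $\delta$ range over $[(v+\ell/2)/J,\ (v+\ell)/J]$. Then $\nu\delta\le\ell/2$, so every point on the right of (21) lies in $[t-\ell,t]$. Since $k\ge J/2$, the average over $\delta$ of each summand is at most
$$\frac{2J}{\ell k}\|p\|_{[t-\ell,t]}^2\le\frac4\ell\|p\|_{[t-\ell,t]}^2 .$$
Also $1+2J\le7\nu(1+v/\ell)$. This proves (8) with the constant $4\nu(7\nu)^{2\nu-2}$. Integrating over $0\le v\le w\le\ell$ shows that both (8) and (9) hold with $K=4\nu(14\nu)^{2\nu-2}$. ∎

## Appendix B: Proof of Lemma 2

Here time is measured in the original units. Let $G_k$ be the time at which packet $k$ enters service. It is determined by $x$, the private randomness and $Y_1,\dots,Y_{k-1}$.

Fix an interval of length one. Conditional on packet $k$ being the first to enter service in it, the variables $Y_k,Y_{k+1},\dots$ are still i.i.d. with law $F$. The expected number of service starts in the interval is therefore at most
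$$U=\sum_{n\ge0}\Pr[Y_1+\dots+Y_n\le1]<\infty .$$
For $h\le1$, the expected number of deliveries in $(t,t+h]$ is
$$\sum_k\mathbb E\big[F(t+h-G_k)-F(t-G_k)\big]\le U\sum_{j\ge-1}\ \sup_{j\le v\le j+1}\big(F(v+h)-F(v)\big).$$
The right side depends on neither $t$ nor the policy. Each of its terms tends to zero as $h\to0$, because $F$ is continuous. The $j$-th term is at most $1-F(j)$, which is summable by (1). Dominated convergence proves the lemma. ∎

## Appendix C: Proof of Lemma 3

*Step 1: Instantaneous delivery.* Let $\tilde x_i$ be the estimate that would result if each packet were delivered at the moment of submission. Put
$$J^0=\sum_i\|x_i-\tilde x_i\|_{[0,T]}^2 .$$
The times (3) divide each epoch into blocks $[t,t']$ with $t'-t\le(t-u+1)/m$. On such a block, $\tilde x_i=q_t$. This includes blocks with $t\le0$, where $q_t=0$.

Write $c=\|x_i-q_t\|_{[t,t']}^2$ and $\eta=q_{t'}-q_t$. Applying (7) with $p=q_t$ and then with $p=q_{t'}$ gives
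$$c=R(t')-R(t)+\|\eta\|_{[u-1,t']}^2, \tag{22}$$
$$\|\eta\|_{[u-1,t]}^2+\|x_i-q_t-\eta\|_{[t,t']}^2=R(t')-R(t).$$
Eliminate $R(t')-R(t)$, and then use the Cauchy–Schwarz inequality and (9):
$$\|\eta\|_{[u-1,t']}^2=\int_t^{t'}\langle x_i-q_t,\eta\rangle\le\sqrt{\frac{Kc}m}\ \|\eta\|_{[u-1,t]} .$$
Consequently,
$$\|\eta\|_{[u-1,t']}^2\le\frac Kmc\le\alpha c. \tag{23}$$
Summing (22) and (23) over all blocks of all sources yields
$$J^0\le\frac{\mathcal E}{1-\alpha},\qquad\sum_{\text{blocks}}\|\eta\|_{[t'-1,t']}^2\le\frac KmJ^0. \tag{24}$$

A packet submitted at time $t'$ changes $\tilde x_i$ by exactly $\eta$. This remains true at a restart, because the new epoch inherits $q_{t'}$.

*Step 2: The workload.* Measured in ticks, a service time is $mY/(sh)\le Y/(2Q)$. Pad every batch to exactly $Q$ packets. By Lindley's recursion, the workload just after any tick is stochastically dominated by
$$V=1+\sup_{n\ge1}\sum_{j=1}^n(B_j-1),\qquad B_j=\frac{Y_{j,1}+\dots+Y_{j,Q}}{2Q},$$
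where the $Y_{j,l}$ are i.i.d. copies of $Y$.

Define $V'$ in the same way with $Y_{j,1}/2$ in place of $B_j$. Since $B_j=\mathbb E[Y_{j,1}/2\mid B_1,B_2,\dots]$, Jensen's inequality gives
$$\mathbb E[(1+V)^{2\nu}]\le\mathbb E[(1+V')^{2\nu}]=:C_0 .$$
By the Kiefer–Wolfowitz theorem [22], the supremum of a random walk with negative mean has a finite $k$-th moment if the positive part of its increment has a finite $(k+1)$-th moment. Thus (1) implies $C_0<\infty$. This constant does not depend on $Q$.

Let $Z(t)$ be the time in ticks for which the oldest packet present at time $t$ has been in the system. Set $Z(t)=0$ if the system is empty. If $Z(t)\ge z>0$, then by the FIFO rule the workload just after the last tick no later than $t-z/m$ was at least $z$. Hence $Z(t)$ is stochastically dominated by $V$.

*Step 3: The effect of the delay.* The difference $\tilde x_i(t)-\hat x_i(t)$ is the sum of the changes $\eta(t)$ carried by the undelivered packets of source $i$. There are at most $1+Z(t)$ such packets. A packet submitted at $t'$ is undelivered at $t'+v$ only if $Z(t'+v)\ge mv$.

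By the Cauchy–Schwarz inequality, Step 2, (8) with $\ell=1$, and (24),
$$\begin{aligned}
\mathbb E\Big[\sum_i\|\tilde x_i-\hat x_i\|_{[0,T]}^2\Big]
&\le\sum_{\text{blocks}}\int_0^\infty|\eta(t'+v)|^2\,\mathbb E\big[(1+V)\mathbf 1_{\{V\ge mv\}}\big]\,dv\\
&\le K\,\mathbb E\Big[(1+V)\int_0^{V/m}(1+v)^{2\nu-2}dv\Big]\sum_{\text{blocks}}\|\eta\|_{[t'-1,t']}^2\\
&\le\frac{K^2C_0}{m^2}\,J^0\le\alpha^2J^0 .
\end{aligned}$$
Minkowski's inequality gives $J_T(\pi^\star,x,s)\le(1+\alpha)^2J^0$. Together with (24), this proves (10). ∎

## Appendix D: Proof of Theorem 2

Time is measured in the original units. The following lemma also proves Theorem 4(b).

**Lemma 6.** *Consider scalar signals and the hold estimator. Let $0<f\le1/2$, $\sigma\ge1$ and $k=\lceil4\sigma\rceil$, and suppose that $r=(N/f)^{1/k}\ge4$. There is a random $x$ with the following properties.*

*(a) Some $\pi\in\Pi$ has sampling rate $f$ and satisfies $\mathsf{mse}(\pi,x,1)\le8kf\,\mathbb E[Y^2]$, both on average and for every realization of $x$.*

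*(b) Suppose that a causal policy, at any speed, makes at most $\sigma fT+o(T)$ deliveries by time $T$ in expectation. Then its $\mathsf{mse}$ is at least $kf(r-1)/4$, both on average and for some realization of $x$.*

*Proof.* For $n=0,1,\dots$, let *cycle $n$* be the interval of length $N/f=r^k$ that starts at time $n/f$. It belongs to source $1+(n\bmod N)$. Each source is zero before its first cycle.

Let $\xi_{n,j}$, for $0\le j<k$, be independent uniform signs. During cycle $n$, its source has the value
$$x_i(n/f+v)=\sum_{j:\ r^j\le v}\xi_{n,j}\,r^{-j/2},\qquad0\le v<r^k .$$
Since $r\ge4$, all signals are bounded by $2$. We call the part $r^j\le v<r^{j+1}$ of a cycle its *stage $j$*.

(a) At the start of cycle $n$, submit the final value $\theta_n=\sum_{j<k}\xi_{n,j}r^{-j/2}$. The distance from the signal to $\theta_n$ is at most $2$ for $v<1$. It is at most $2r^{-(j+1)/2}$ in stage $j$, and it is zero in the last stage. Its square therefore integrates to at most $4k$ over the cycle. Until the packet is delivered, the squared error is at most $16$.

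Kingman's bound [23] states that, in an initially empty FIFO queue with constant interarrival time $a>\mathbb E[Y]$, every mean waiting time is at most $\operatorname{Var}(Y)/(2(a-\mathbb E[Y]))$. Here $a=1/f\ge2$. The mean time from submission to delivery is thus at most
$$1+\operatorname{Var}(Y)/2\le\mathbb E[Y^2].$$
The expected error per cycle is at most $4k+16\,\mathbb E[Y^2]\le8k\,\mathbb E[Y^2]$, since $k\ge4$. Cycles start at rate $f$, which proves (a).

(b) Consider stage $j$ of cycle $n$. Condition on the service times, the private randomness and all signs except $\xi_{n,j}$. The policy is causal and the service times are almost surely positive. The value held at the start of the stage is therefore the same for both values of $\xi_{n,j}$. For at least one of them, it differs from the signal by at least $r^{-j/2}$.

In that case, if no packet for this source is delivered during the stage, the error accumulated in the stage is at least
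$$r^{-j}(r^{j+1}-r^j)=r-1 .$$
Call a stage *bad* if its accumulated error is at least $r-1$. We have shown that
$$\Pr[\text{the stage is bad}]\ge\tfrac12-\Pr[\text{its source receives a packet during the stage}].$$

Let $A_T$ be the number of bad stages contained in $[0,T]$. That interval contains $kfT-O(1)$ stages, and each delivery falls in at most one stage of its source. Hence
$$\mathbb E[A_T]\ge(k/2-\sigma)fT-o(T)\ge kfT/4-o(T).$$
This proves the bound on average.

The variables $A_T/T$, for $T\ge1$, are uniformly bounded. The reverse Fatou lemma, applied along integer $T$, gives
$$\mathbb E\Big[\limsup_{T\to\infty}\frac{\mathbb E[A_T\mid x]}T\Big]\ge\frac{kf}4 .$$
The bound therefore also holds for some realization of $x$. ∎

The quotient of the bounds in (b) and (a) is
$$\frac{r-1}{32\,\mathbb E[Y^2]}\ge\frac r{48\,\mathbb E[Y^2]}. \tag{25}$$

We now prove Theorem 2. By the elementary renewal theorem, every policy at speed $s$ makes at most $sT+o(T)$ deliveries by time $T$ in expectation.

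First, let $x_1$ alternate between $+1$ and $-1$ on intervals of length $\delta$, and let the other signals be zero. Sending nothing shows that $\mathsf{mse}_{\rm opt}(x)\le1$. On any interval $I$ and for any constant $c$,
$$\int_I(x_1-c)^2\ge|I|-\frac1{|I|}\Big(\int_Ix_1\Big)^2\ge|I|-\delta .$$
Every policy at speed $s$ therefore has $\mathsf{mse}\ge1-\delta s$. Letting $\delta\to0$ gives $\rho(N,s)\ge1$.

Next, take $f=1/2$ and $\sigma=2s$, so that $r=(2N)^{1/\lceil8s\rceil}$. If $r\ge4$, Lemma 6 and (25) give the second bound of the theorem. If $r<4$, that bound is less than one and has already been proved. ∎

## Appendix E: Proof of Theorem 3

Let $n_i(T)$ be the expected number of deliveries for source $i$ by time $T$. For a signal-ignorant policy, this number does not depend on $x$. Since $\sum_in_i(T)\le sT+o(T)$, there is a source $i$ with
$$n_i(T)\le(s/N+o(1))\,T$$
along a sequence $T\to\infty$. Set $x_i(t)=t$, and let the other signals be zero.

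On an interval of length $\ell$, every constant has integrated squared error at least $\ell^3/12$. A step function with at most $n+1$ pieces on $[0,T]$ therefore has error at least $T^3/(12(n+1)^2)$. Jensen's inequality gives
$$\mathsf{mse}\ge\frac{N^2}{12s^2}.$$

At unit speed, the benchmark can submit the current value of $x_i$ whenever the server becomes free. Its error is at most
$$\tfrac13\,\mathbb E\big[(Y_1+Y_2)^3-Y_1^3\big]=2\,\mathbb E[Y^2]+\tfrac13\,\mathbb E[Y^3]\le3\,\mathbb E[Y^3],$$
where we used $\mathbb E[Y]=1$. Dividing the two bounds proves the theorem. ∎

## Appendix F: Proof of Theorem 4

Part (b) follows from Lemma 6 with $N=1$ and from (25). The assumption $r\ge4$ ensures that $f\le1/2$.

For part (a), use the parameters (11) and measure time in frames. The benchmark's rate is then $\bar f=fh$ per frame. Set
$$\beta=\alpha D/\bar f .$$
At most one packet is submitted at each tick, so Lemma 3 applies when $s\ge2m/h$.

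Let $\pi$ attain $(D,f)$. Inequalities (15) and (16) remain valid under the rule (6). An epoch of Type 3 did not end at the integer time $b-w>u$, so its penalty is less than $2\beta$. Each such epoch contains a different delivery by $\pi$. Therefore
$$(1-\alpha)\mathcal E\le(1+\alpha)J_T(\pi,x,1)+2\beta n_T,$$
where $n_T$ is the expected number of packets submitted by $\pi$ up to time $T$. It follows that
$$\limsup_{T\to\infty}\frac{\mathcal E}T\le\frac{1+3\alpha}{1-\alpha}\,D\le2D. \tag{26}$$
By (10), (20) and the first inequality in (26), we have $\mathsf{mse}\le(1+\varepsilon)D$.

Let $e_T$ be the number of epochs up to time $T$. Every epoch except possibly the last has residual at least $\beta$. Hence $e_T\le1+\mathcal E/\beta$, and
$$\limsup_{T\to\infty}e_T/T\le2\bar f/\alpha .$$
By (3), an epoch of length $\ell$ uses at most $m\log(2\ell)$ packets. By concavity, the number of packets submitted in $[0,T)$ is at most
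$$m\,e_T\log(2T/e_T)\le mT\,\psi(e_T/T),\qquad\psi(z)=z\log(2+2/z).$$
The function $\psi$ is increasing and concave. In the original time units, the sampling rate is therefore at most
$$\frac{2mf}\alpha\log\Big(2+\frac\alpha{fh}\Big)\le C'f\log(2+1/f)$$
for a suitable $C'\ge2m/h$ depending only on $\varepsilon$, $\nu$ and $F$.

For a random signal, average the finite-horizon inequalities over $x$ before taking limits, and apply Jensen's inequality to $\psi$. ∎

## Appendix G: Proof of Theorem 5

At each integer time, at most $L+1\le2L$ sets of sources are restarted. Each set needs at most one packet for each of the $mL$ pairs $(j,l)$ in (3), because $\mathcal S$ is closed under taking subsets. Lemma 3 thus applies with $Q=2mL^2$ whenever $s\ge CL^2$.

Inequalities (15) and (16) are unchanged. In view of (11), it suffices to replace Lemma 5 by
$$\mathbb E\Big[\sum_{\text{Type 3}}P\Big]\le8M\gamma\,\mathcal E. \tag{27}$$

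For $1\le n<T$, let $\bar R_i(n)$ be the residual of source $i$ at time $n$ if that source is not restarted then. In all other cases, put $\bar R_i(n)=0$. Define
$$\lambda(n)=\max_{S\in\mathcal S}\sum_{i\in S}\bar R_i(n).$$
The sources that were not restarted were available in every round of selection. Each of the $L$ disjoint selected sets therefore has total residual at least $\lambda(n)$. Hence
$$L\sum_n\lambda(n)\le\mathcal E. \tag{28}$$

Consider an epoch of Type 3, and choose $j$ with $2^j\le b-\tau<2^{j+1}$. Since $b-\tau\le N$, we have $j<L$. Also $w\ge2^j/(2M)$. Thus
$$R(b-w)\le\frac1w\sum_{n=b-w}^{b-1}\bar R_i(n)\le\frac{2M}{2^j}\sum_{\tau\le n<\tau+2^{j+1}}\bar R_i(n).$$

Assign each such epoch to the packet that delivered its last update. The epochs assigned to one packet belong to distinct sources, and these sources form a set in $\mathcal S$. If the packet is delivered in $(\tau-1,\tau]$, their penalties sum to at most
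$$4M\sum_{j=0}^{L-1}2^{-j}\sum_{\tau\le n<\tau+2^{j+1}}\lambda(n).$$
This bound is deterministic. For each $j$, a given $n$ occurs in it for at most $2^{j+1}$ values of $\tau$. Lemma 2 now gives
$$\mathbb E\Big[\sum_{\text{Type 3}}P\Big]\le8M\gamma L\sum_n\lambda(n).$$
Together with (28), this proves (27). The rest of Section V applies without change. ∎

## References

[1] Y. Sun, Y. Polyanskiy, and E. Uysal, "Sampling of the Wiener process for remote estimation over a channel with random delay," *IEEE Trans. Inf. Theory*, vol. 66, no. 2, pp. 1118–1135, 2020.

[2] K. J. Åström and B. M. Bernhardsson, "Comparison of Riemann and Lebesgue sampling for first order stochastic systems," in *Proc. IEEE CDC*, 2002.

[3] T. Z. Ornee and Y. Sun, "Sampling and remote estimation for the Ornstein–Uhlenbeck process through queues: Age of information and beyond," *IEEE/ACM Trans. Netw.*, vol. 29, no. 5, 2021.

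[4] N. Guo and V. Kostina, "Optimal causal rate-constrained sampling for a class of continuous Markov processes," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

[5] A. M. Bedewy, Y. Sun, S. Kompella, and N. B. Shroff, "Optimal sampling and scheduling for timely status updates in multi-source networks," arXiv:2001.09863.

[6] T. Z. Ornee and Y. Sun, "Remote estimation of Gauss–Markov processes over multiple channels: A Whittle index policy," arXiv:2305.04809.

[7] R. V. Ramakanth, V. Tripathi, and E. Modiano, "Monitoring correlated sources: AoI-based scheduling is nearly optimal," arXiv:2312.16813.

[8] C. Olston and J. Widom, "Best-effort cache synchronization with source cooperation," in *Proc. ACM SIGMOD*, 2002.

[9] E. Delfani and N. Pappas, "Adaptive predictive sampling and communication for real-time monitoring," arXiv:2609.26493.

[10] H. Usami, "The cost of missed states: Online tracking with current-observation resets," arXiv:2610.30505.

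[11] V. Tripathi and E. Modiano, "An online learning approach to optimizing time-varying costs of AoI," in *Proc. ACM MobiHoc*, 2021.

[12] K. Yi and Q. Zhang, "Multi-dimensional online tracking," in *Proc. ACM-SIAM SODA*, 2009.

[13] M. Herbster and M. K. Warmuth, "Tracking the best expert," *Machine Learning*, vol. 32, 1998.

[14] A. György, T. Linder, and G. Lugosi, "Efficient tracking of large classes of experts," arXiv:1110.2755.

[15] N. Mhaisen and G. Iosifidis, "Dynamic regret in online convex optimization with indicator switching costs," arXiv:2609.30556.

[16] B. Kalyanasundaram and K. Pruhs, "Speed is as powerful as clairvoyance," *J. ACM*, vol. 47, no. 4, 2000.

[17] J. Edmonds and K. Pruhs, "A maiden analysis of Longest Wait First," *ACM Trans. Algorithms*, vol. 1, no. 1, 2005.

[18] C. Chekuri, S. Im, and B. Moseley, "Longest Wait First for broadcast scheduling," arXiv:0906.2395.

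[19] P. Levis, N. Patel, D. Culler, and S. Shenker, "Trickle: A self-regulating algorithm for code propagation and maintenance in wireless sensor networks," in *Proc. USENIX NSDI*, 2004.

[20] B. Hassibi, A. H. Sayed, and T. Kailath, "$H^\infty$ optimality of the LMS algorithm," *IEEE Trans. Signal Process.*, vol. 44, no. 2, 1996.

[21] P. Turán, *On a New Method of Analysis and Its Applications*. Wiley, 1984.

[22] J. Kiefer and J. Wolfowitz, "On the characteristics of the general queueing process, with applications to random walk," *Ann. Math. Statist.*, vol. 27, 1956.

[23] J. F. C. Kingman, "Some inequalities for the queue GI/G/1," *Biometrika*, vol. 49, 1962.
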